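\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\NE}{NE}

\newcommand{\cNE}{\overline{\NE}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
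\newcommand{\bR}{\mathbb{R}}

\setenumerate{label=(\arabic*),font=\normalfont}

\begin{document}

\title[A short proof of the decomposition theorem]{A short proof of the decomposition theorem for varieties with nef tangent bundle in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J40, 14J45, 14M22, 14G17.}

\begin{abstract}
Kanemitsu and Watanabe proved that a smooth projective variety with nef tangent bundle in positive characteristic is a smooth family of separably rationally connected Fano varieties over a base with numerically flat tangent bundle.
We give a short proof, in which the base is obtained in one step as an open subscheme of the Hilbert scheme.
The construction needs only that all rational curves are free.
It also yields the existence and smoothness of extremal contractions.
\end{abstract}

\maketitle

\section{Introduction}

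\subsection{Varieties with nef tangent bundle}
A variety with semipositive tangent bundle should be built from a piece filled with rational curves and a piece containing none.
Over $\bC$, the study of nef tangent bundles was begun by Campana and Peternell \cite{CP91}, and such a decomposition was obtained by Demailly, Peternell and Schneider \cite{DPS94}.
Over an algebraically closed field $k$ of characteristic $p>0$, it is due to Kanemitsu and Watanabe:

\begin{theorem}[Decomposition theorem, {\cite[Theorem~1.7]{KW23}}]\label{thm:decomposition}
Let $X$ be a smooth projective variety over $k$ with nef tangent bundle.
There is a smooth contraction $\varphi\colon X\to M$ with the following properties:
\begin{enumerate}
 \item $\varphi$ is the maximally rationally chain connected (MRCC) fibration of $X$;
 \item every fiber of $\varphi$ is a smooth, separably rationally connected Fano variety with nef tangent bundle;
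 \item $T_M$ is numerically flat.
\end{enumerate}
\end{theorem}

The aim of this paper is to give a simpler proof of this theorem.

\subsection{Rational curves on convex varieties}
A smooth projective variety $X$ is called \emph{convex} if $f^*T_X$ is nef for every morphism $f\colon\bP^1\to X$.
Varieties with nef tangent bundle are convex, and the three steps of our proof use only this weaker condition.
The first step compares rational chain connectedness (RCC) with separable rational connectedness (SRC):

\begin{theorem}[RCC $\implies$ SRC]\label{thm:SRC}
A convex RCC variety over $k$ is SRC.
\end{theorem}

\subsection{Contractions of chains}
Let $\Gamma(X)\subset N_1(X)\setminus\{0\}$ be the semigroup generated by the classes $f_*[\bP^1]$ of rational curves.
We call a subset $\Sigma\subset\Gamma(X)$ \emph{hereditary} if
\[
\alpha,\beta\in\Gamma(X),\quad \alpha+\beta\in\Sigma \quad\implies\quad \alpha,\beta\in\Sigma .
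\]
A \emph{$\Sigma$-curve} is a rational curve whose class lies in $\Sigma$.
Two points are \emph{$\Sigma$-equivalent} if they are equal or joined by a chain of $\Sigma$-curves.
The equivalence classes are called \emph{$\Sigma$-leaves}.

\begin{theorem}[Smooth quotients]\label{thm:quotient}
Let $X$ be a convex variety over $k$ and let $\Sigma\subset\Gamma(X)$ be hereditary.
Then the $\Sigma$-leaves are the fibers of a smooth contraction $\varphi_\Sigma\colon X\to M_\Sigma$ onto a smooth projective variety.
Every fiber $F$ is convex and SRC, and $N_1(F)$ is spanned by the $\Sigma$-curves in $F$.
\end{theorem}

The morphism of Theorem~\ref{thm:decomposition} is the case $\Sigma=\Gamma(X)$.
Other choices of $\Sigma$ supply enough nef divisors to determine the cone of curves of a fiber:

\begin{theorem}[RCC $\implies$ Fano]\label{thm:Fano}
A convex RCC variety $X$ over $k$ is Fano, and $\cNE(X)$ is simplicial.
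\end{theorem}

For nef tangent bundles, Theorems~\ref{thm:SRC} and \ref{thm:Fano} are \cite[Theorems~1.3 and 1.6]{KW23}.
The existence and smoothness of extremal contractions \cite[Theorem~1.5]{KW23} is not used here, and is recovered as Corollary~\ref{cor:face}.

\subsection{Relation to earlier work}
In \cite{KW23}, the morphism $\varphi$ is a composite of contractions of extremal rays.
Each of these is constructed on a Galois \'etale cover by the method of \cite{Kan18}, descended, shown to be generically smooth, and then shown to be smooth.
An induction on relative cones of curves, following \cite{Wat20}, shows that the fibers are Fano.
We omit all of these steps.
We prove that small deformations of a leaf are again leaves, and it follows that $X$ is the universal family over an open subscheme of $\Hilb(X)$.
Existence and smoothness of the quotient are thus proved together.

For Theorem~\ref{thm:SRC} we keep the strategy of \cite{KW23}: pass to purely inseparable modifications until an SRC variety appears, and find on it a vector field without zeros.
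There the modifications come from Shen's theory of maximally free curves \cite{She10}.
Their smoothness comes from a lemma of \cite{DPS94} on nef bundles, and the process stops by Shen's main theorem, which rests on a study of formal neighborhoods.
Here we use trees in place of irreducible curves, which gives a subbundle on all of $X$ at once.
The process stops because all the modifications lie in one finitely generated field.

The following ideas are also borrowed; the proofs we need are included.
The foliation in Lemma~\ref{lem:foliation}, with the descent and integrability arguments, is Shen's.
Lemma~\ref{lem:vector_field} is the fixed point argument of \cite{KW23}, itself modeled on an argument of Koll\'ar \cite[Corollaire~3.6]{Deb03}.
The maximality argument in Lemma~\ref{lem:bounded} is close to Starr's \cite{Sta06}.
The smoothness of leaves goes back to Sol\'a Conde and Wi\'sniewski \cite[Lemma~4.12]{SW04}, and their unobstructedness was used for extremal rays in \cite{KW23}.
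Over $\bC$, the contractions of a convex variety attached to subsets of a basis of indecomposable classes, which we use in Section~\ref{sect:Fano}, appear in the work of Jiang and Li \cite[Lemma~36.1]{JL26}.

\subsection{Outline of the paper}
Section~\ref{sect:preliminaries} states the general results on which the proof relies.
Theorems~\ref{thm:SRC}, \ref{thm:quotient} and \ref{thm:Fano} are proved in Sections~\ref{sect:SRC}, \ref{sect:quotient} and \ref{sect:Fano} respectively.
Theorem~\ref{thm:decomposition} is deduced in Section~\ref{sect:decomposition}.

\subsection*{Conventions}
The ground field $k$ is algebraically closed of characteristic $p>0$, and may be countable.
Our terminology follows \cite{Kol96}.
\begin{itemize}
 \item Varieties are integral, and points are closed points.
 \item A \emph{rational curve} is a nonconstant morphism $f\colon \bP^1\to X$.
 Degrees of curves are taken with respect to a fixed ample divisor.
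 \item A smooth projective variety $X$ is SRC if and only if $f^*T_X$ is ample for some $f\colon\bP^1\to X$ \cite[IV.3.7]{Kol96}.
 A point counts as SRC and as Fano.
 \item A \emph{contraction} is a projective morphism $\varphi\colon X\to M$ with $\varphi_*\cO_X=\cO_M$.
 \item A \emph{subbundle} is a subsheaf with locally free quotient.
 A vector bundle is \emph{numerically flat} if both it and its dual are nef.
 \item $F_X$ denotes the absolute Frobenius morphism of $X$.
\end{itemize}

\section{Preliminaries}\label{sect:preliminaries}

\subsection{Nef vector bundles}
A vector bundle is nef if and only if, after pulling back to any smooth projective curve, all of its quotient bundles have nonnegative degree.

\begin{lemma}[Nef subbundles]\label{lem:nef}
Let $\sE$ be a nef vector bundle on a projective variety.
\begin{enumerate}
 \item If $\sF\subset\sE$ is a subbundle with $\det(\sE/\sF)\equiv0$, then $\sF$ is nef.
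 \item If $\det\sE\equiv0$, then $\sE$ is numerically flat.
\end{enumerate}
\end{lemma}

\begin{proof}
We may work on a smooth projective curve.
In (1), a subbundle $\sF'\subset\sF$ satisfies $\deg(\sF/\sF')=\deg(\sE/\sF')\geq0$.
In (2), a subbundle $\sF'\subset\sE$ satisfies $\deg(\sF')^{\vee}=\deg(\sE/\sF')\geq0$.
\end{proof}

\subsection{Trees and chains of rational curves}
A \emph{tree} in $X$ is a morphism $h\colon C\to X$ from a connected projective nodal curve of arithmetic genus zero.
Components may be contracted.
For $c\in C$, let $e_c\colon\Hom(C,X)\to X$ be the evaluation at $c$.

\begin{proposition}[{\cite[II.1.7, II.3.5, II.7.5, II.7.6]{Kol96}}]\label{prop:trees}
Let $h\colon C\to X$ be a tree in a convex variety and let $c\in C$ be a smooth point.
\begin{enumerate}
 \item $H^1(C,h^*T_X)=H^1(C,h^*T_X(-c))=0$.
 Hence $e_c$ is smooth, and so is the universal morphism $\bP^1\times\Hom(\bP^1,X)\to X$.
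 \item $h$ is a member of a flat family of trees whose general member has source $\bP^1$.
\end{enumerate}
\end{proposition}

Let $C_\ell$ consist of $\ell$ copies of $\bP^1$, with the point $\infty$ of each glued to the point $0$ of the next.
We write $0$ and $\infty$ for its two ends.
A \emph{chain} is a tree with source $C_\ell$ for some $\ell$.
It is a \emph{$\Sigma$-chain} if its nonconstant components are $\Sigma$-curves.
For $d\geq 1$, set
\[
R_d(\Sigma)\coloneqq\{(h(0),h(\infty))\mid \text{$h$ is a $\Sigma$-chain of degree $\leq d$}\}\subset X\times X.
\]
By inserting or deleting contracted components, we may take all these chains to have source $C_d$.
They then form an open and closed subscheme of $\Hom(C_d,X)$, which is of finite type.

\begin{proposition}[Chains of bounded degree]\label{prop:chains}
Let $X$ be a projective variety and let $\Sigma\subset\Gamma(X)$ be hereditary.
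\begin{enumerate}
 \item $R_d(\Sigma)$ is closed.
 \item Let $F\subset X$ be a closed subvariety any two points of which are the ends of a $\Sigma$-chain in $F$ of degree $\leq d$.
 Then $N_1(F)$ is spanned by the $\Sigma$-curves in $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
A limit of connected $1$-cycles with rational components is again of this kind \cite[II.2.2]{Kol96}.
As $\Sigma$ is hereditary, the components of a limit of $\Sigma$-curves are $\Sigma$-curves.
Thus the connected effective cycles of degree $\leq d$ whose components are $\Sigma$-curves form a closed subset of the Chow variety.
This gives (1).
If any two points of a projective variety lie on a member of a proper family of connected rational $1$-cycles, then the components of the members span $N_1$ \cite[IV.3.13.3]{Kol96}.
This gives (2).
\end{proof}

By (1), $X$ is RCC if and only if $R_d(\Gamma(X))=X\times X$ for some $d$.

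\subsection{Three general theorems}
The following results are also used in \cite{KW23}.

\begin{theorem}[{\cite{Mor82}}]\label{thm:Mori}
A smooth projective variety whose canonical divisor is not nef contains a rational curve.
\end{theorem}

\begin{theorem}[{\cite{dJS03}}]\label{thm:dJS}
A smooth projective, geometrically SRC variety over $k(t)$ has a $k(t)$-rational point.
\end{theorem}

\begin{theorem}[{\cite{BDS13}}]\label{thm:BDS}
On a smooth projective SRC variety, a vector bundle that is trivial on every rational curve is trivial.
\end{theorem}

In particular, $H^1(X,\cO_X)=0$ for a smooth projective SRC variety $X$ \cite{Gou14}.
Indeed, an extension of $\cO_X$ by $\cO_X$ is a trivial bundle by Theorem~\ref{thm:BDS}, so it has two independent sections and splits.

\section{Separable rational connectedness}\label{sect:SRC}
This section contains the proof of Theorem~\ref{thm:SRC}.

\subsection{Preliminaries: Foliations and inseparable covers}
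By a \emph{foliation} on a smooth variety $X$ we mean a subbundle $\sD\subset T_X$ closed under Lie brackets and $p$-th powers.
Let $Y$ be the scheme with the same underlying space as $X$, whose structure sheaf $\cO_Y\subset\cO_X$ consists of the functions killed by $\sD$.
The map $\cO_X\to\cO_Y$, $a\mapsto a^p$, defines a morphism $g\colon Y\to X$.
We regard $Y$ as a $k$-scheme through $g$, and call $g$ the \emph{cover attached to $\sD$}.

\begin{proposition}[{\cite{Eke87}; see also \cite[Section~3]{She10}}]\label{prop:cover}
The variety $Y$ is smooth, and $g$ is a finite homeomorphism of degree $p^{\rank(T_X/\sD)}$.
There is an exact sequence of vector bundles
\begin{equation}\label{eq:cover}
0\to\sK\to T_Y\xrightarrow{dg}g^*\sD\to0,
\qquad\text{with}\quad F_Y^*\sK\simeq g^*(T_X/\sD).
\end{equation}
\end{proposition}

The cover has the following \emph{lifting property}: if $Z$ is a smooth variety and $u\colon Z\to X$ satisfies $du(T_Z)\subset u^*\sD$, then $u$ factors uniquely through $g$.
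Indeed, $d(u^*a)=0$ for $a\in\cO_Y$, so $u^*a$ has a unique $p$-th root in $\cO_Z$.
The lift is given by $a\mapsto(u^*a)^{1/p}$.

\subsection{The foliation defined by trees}

\begin{lemma}[Foliation from trees]\label{lem:foliation}
Let $X$ be convex and RCC, but not SRC.
Then there is a foliation $\sD\subsetneq T_X$ such that $T_X/\sD$ is trivial on every rational curve.
\end{lemma}

\begin{proof}
For a tree $h\colon C\to X$, put $V(h)\coloneqq H^0(C,h^*\Omega_X)$.
On each component of $C$, the bundle $h^*\Omega_X$ is a sum of line bundles of degree $\leq0$.
Since $C$ is connected, a nonzero element of $V(h)$ vanishes nowhere.
Let $q$ be the least value of $\dim V(h)$, and call $h$ \emph{minimal} if $\dim V(h)=q$.
If a tree $h'$ contains a minimal tree $h$, then the restriction $V(h')\to V(h)$ is injective, hence bijective, and $h'$ is minimal too.

Attaching chains to one minimal tree, we see that every $x\in X$ is of the form $h(c)$, with $h$ minimal and $c$ a smooth point.
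Let $A_x\subset\Omega_X\otimes k(x)$ be the $q$-dimensional space of values of $V(h)$ at $c$.
It does not depend on $(h,c)$: glue two choices at their marked points, and compare each with the union.

The spaces $A_x$ form a subbundle $\sA\subset\Omega_X$.
To see this, fix $(C,c)$.
By semicontinuity the minimal trees form an open subscheme $H\subset\Hom(C,X)$, and $e_c\colon H\to X$ is smooth.
By Grauert's theorem, $h\mapsto A_{h(c)}$ is an $X$-morphism $H\to\Grass(q,\Omega_X)$.
Its two pullbacks to the reduced scheme $H\times_XH$ agree on points, so it descends to the open set $e_c(H)$.
These open sets cover $X$.

Given a rational curve $f$, attach to it a minimal tree at $f(0)$.
The $q$ sections on the union trivialize $f^*\sA$.
Hence, if $\sD\subset T_X$ is the annihilator of $\sA$, then $T_X/\sD=\sA^\vee$ is trivial on every rational curve.

By Proposition~\ref{prop:trees} and semicontinuity, there are minimal trees $f$ with source $\bP^1$, and they cover a dense open subset of $X$.
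For such an $f$, the bundle $f^*T_X$ is the sum of $\cO^{\oplus q}$ and an ample bundle, and the ample summand is $f^*\sD$.
Since $X$ is not SRC, we get $q>0$.
The $\cO_X$-linear map $\bigwedge^2\sD\to T_X/\sD$ induced by the bracket vanishes along these curves, since there it maps an ample bundle to a trivial one.
So it is zero.
The $p$-th power then induces an $\cO_X$-linear map $F_X^*\sD\to T_X/\sD$, which is zero for the same reason.
\end{proof}

\subsection{Vector fields on SRC varieties}

\begin{lemma}[{cf.\ \cite[Section~3.3]{KW23}}]\label{lem:vector_field}
Let $Y$ be a smooth projective SRC variety.
Then $T_Y$ has no nonzero trivial subbundle closed under $p$-th powers.
\end{lemma}

\begin{proof}
Suppose that $\sK$ is such a subbundle, and take $0\neq w\in H^0(Y,\sK)$.
The fields $w,w^p,w^{p^2},\dots$ commute, so the $p$-th power is a $p$-linear endomorphism of their finite dimensional span.
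Such an endomorphism has either a kernel or a nonzero fixed vector.
We thus find $0\neq v\in H^0(Y,\sK)$ with $v^p=\varepsilon v$, where $\varepsilon\in\{0,1\}$.
As $\sK$ is a trivial subbundle, $v$ has no zeros.

The vector field $\partial\coloneqq t^\varepsilon\,d/dt$ on $\bP^1$ satisfies $\partial^p=\varepsilon\partial$ and vanishes at $\infty$.
Put $L\coloneqq k(t)$ and consider the derivation $\delta\coloneqq v\otimes1+1\otimes\partial$ on $Y_L$.
Since $\delta^p=\varepsilon\delta$ and $\delta(t)=t^\varepsilon$, we have
\[
\cO_{Y_L}=\bigoplus_{i=0}^{p-1}t^i\Ker\delta .
\]
This is the eigenspace decomposition if $\varepsilon=1$, and Taylor's formula if $\varepsilon=0$.
So $\Ker\delta$ is the structure sheaf of a $k(t^p)$-variety $Z$ with $Z_L=Y_L$.

By Theorem~\ref{thm:dJS}, $Z$ has a $k(t^p)$-point.
Its base change is an $L$-point of $Y_L$ whose ideal is stable under $\delta$.
Let $f\colon\bP^1\to Y$ be the corresponding morphism.
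For a local function $a$ on $Y$, the ideal contains $a-f^*a$, and hence $v(a)-\partial(f^*a)$.
This means that $df(\partial)=f^*v$ at the generic point of $\bP^1$, and so everywhere.
Thus $v$ vanishes at $f(\infty)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:SRC}}
Suppose that $X$ is convex and RCC, but not SRC.
Let $g\colon Y\to X$ be the cover attached to the foliation $\sD$ of Lemma~\ref{lem:foliation}.
Then $\deg g>1$, and $\sK\neq0$ in \eqref{eq:cover}.

A \emph{pointed family} on $X$ will mean a morphism $u\colon C_\ell\times W\to X$, with $W$ a smooth variety, such that $u(\{0\}\times W)$ is a point.

\begin{claim}\label{claim:lift}
Every pointed family on $X$ lifts to a pointed family on $Y$.
The variety $Y$ is convex and RCC, and $\sK$ is trivial on every rational curve.
\end{claim}

\begin{proof}[Proof of Claim]
We check that $du$ takes values in $u^*\sD$ on each component $\bP^1\times W$.
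In the direction of $\bP^1$, this holds because $T_{\bP^1}$ has no nonzero map to a trivial bundle.
A tangent vector to $W$ at $w$ gives a section of $u_w^*(T_X/\sD)$ on $C_\ell$ that vanishes at $0$.
This bundle is trivial on each component of $C_\ell$, so the section is zero.
Hence $u$ lifts on each component, and the lifts glue by uniqueness.
The lifted family is pointed since $g$ is injective.

Taking $W$ to be a point, we see that chains lift, so $Y$ is RCC.
On a rational curve in $Y$, the bundle $F_Y^*\sK\simeq g^*(T_X/\sD)$ is trivial, hence so is $\sK$.
On the same curve $g^*\sD$ is nef by Lemma~\ref{lem:nef}.
Thus $Y$ is convex by \eqref{eq:cover}.
\end{proof}

We can therefore repeat the construction as long as the variety obtained is not SRC.
This gives a tower $X=X_0\leftarrow X_1\leftarrow X_2\leftarrow\cdots$ of finite covers of degree $>1$.

Fix $x\in X$.
The chains $h\colon C_d\to X$ of degree $\leq d$ with $h(0)=x$ form a smooth scheme of finite type, and $e_\infty$ maps it onto $X$ for $d$ large.
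Choose a component $W$ that dominates $X$.
By Claim~\ref{claim:lift}, the pointed family $C_d\times W\to X$ lifts to every $X_i$.
Evaluating at $\infty$, we obtain
\[
k(X_0)\subsetneq k(X_1)\subsetneq k(X_2)\subsetneq\cdots\subset k(W).
\]
As $k(W)$ is finitely generated, the algebraic closure of $k(X)$ in $k(W)$ is finite over $k(X)$.
So the tower stops, that is, $X_m$ is SRC for some $m\geq1$.

The nonzero subbundle $\sK\subset T_{X_m}$ is then trivial by Theorem~\ref{thm:BDS}.
It consists of the derivations that kill $\cO_{X_{m-1}}$, so it is closed under $p$-th powers.
This contradicts Lemma~\ref{lem:vector_field}.
\qed

\section{Existence and smoothness of quotients}\label{sect:quotient}
We turn to Theorem~\ref{thm:quotient}.
In this section,
\begin{itemize}
 \item $X$ is convex and $\Sigma\subset\Gamma(X)$ is hereditary;
 \item $H\subset\Hom(\bP^1,X)$ is the open and closed subscheme of $\Sigma$-curves, and $u\colon\bP^1\times H\to X$ is the universal morphism.
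\end{itemize}
Both $u$ and $e_0\colon H\to X$ are smooth by Proposition~\ref{prop:trees}.

\begin{lemma}[Boundedness]\label{lem:bounded}
The $\Sigma$-equivalence relation equals $R_d(\Sigma)$ for some $d$.
In particular, it is closed in $X\times X$.
\end{lemma}

\begin{proof}
Consider the closed subvarieties of $X\times X$ that contain the diagonal and lie in some $R_d(\Sigma)$.
Let $R\subset R_d(\Sigma)$ be one of maximal dimension.
Take $(x,y)\in R$ and $f\in H$ with $f(0)=y$.
The scheme
\[
\{(x',y',f')\in R\times H\mid f'(0)=y'\}
\]
is smooth over $R$, so an irreducible component $B$ through $(x,y,f)$ dominates $R$.
Let $R'$ be the closure of the image of
\[
\bP^1\times B\to X\times X,\qquad (t,x',y',f')\mapsto(x',f'(t)).
\]
It is irreducible, and setting $t=0$ shows that it contains $R$.
It lies in the closed set $R_{d+\deg f}(\Sigma)$.
Hence $R'=R$, and $(x,f(\infty))\in R$.
By induction along a chain, starting from the diagonal, $R$ contains every pair of $\Sigma$-equivalent points.
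\end{proof}

Leaves are therefore closed.
We give them the reduced scheme structure.

\begin{lemma}[Structure of leaves]\label{lem:leaf}
Every $\Sigma$-leaf $F$ is a smooth, convex, SRC variety, and $N_1(F)$ is spanned by $\Sigma$-curves.
Its normal bundle $N$ in $X$ is trivial.
\end{lemma}

\begin{proof}
Put $H_F\coloneqq e_0^{-1}(F)$.
The closed subschemes $u^{-1}(F)$ and $\bP^1\times H_F$ of $\bP^1\times H$ are reduced, because $u$ and $e_0$ are smooth.
They have the same points, because a $\Sigma$-curve meeting $F$ lies in $F$.
Therefore
\begin{equation}\label{eq:product}
u^{-1}(F)=\bP^1\times H_F .
\end{equation}
For $f\in H_F$, it follows that $F$ is smooth at $f(t)$ if and only if $H_F$ is smooth at $f$.
This condition does not depend on $t$, so smoothness propagates along $\Sigma$-chains.
As $F$ has a smooth point, it is smooth.
Being connected, it is irreducible.

By \eqref{eq:product} and the flatness of $u$, the bundle $u^*N$ is the pullback of the normal bundle of $H_F$ in $H$.
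Thus $N$ is trivial on the $\Sigma$-curves in $F$.
These span $N_1(F)$ by Lemma~\ref{lem:bounded} and Proposition~\ref{prop:chains}, so $\det N\equiv0$.
Now pull back
\[
0\to T_F\to T_X|_F\to N\to0
\]
to an arbitrary rational curve in $F$.
There $N$ is nef of degree zero, hence trivial, and $T_F$ is nef by Lemma~\ref{lem:nef}.
So $F$ is convex.
It is RCC by Lemma~\ref{lem:bounded}, hence SRC by Theorem~\ref{thm:SRC}.
Finally, $N$ is trivial by Theorem~\ref{thm:BDS}.
\end{proof}

\begin{proposition}[Deformations of leaves]\label{prop:deformation}
Let $F$ be a $\Sigma$-leaf.
Then $[F]$ has a smooth open neighborhood $S\subset\Hilb(X)$ such that the universal family $\sU\to S$ is \'etale over $X$ and all its fibers are $\Sigma$-leaves.
\end{proposition}

\begin{proof}
Put $m\coloneqq\dim F$.
Since $N$ is trivial and $F$ is SRC, we have $H^1(F,N)=0$.
So $\Hilb(X)$ is smooth at $[F]$, with tangent space $H^0(F,N)$.
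The evaluation $H^0(F,N)\otimes\cO_F\to N$ is an isomorphism, so the universal family is \'etale over $X$ along $F$.
By Lemma~\ref{lem:bounded} and semicontinuity of fiber dimension, the leaves of dimension $\leq m$ fill an open set $X^\circ\supset F$.
By properness of the universal family, we can choose a smooth connected $S$ such that
\begin{itemize}
 \item $\sU\to S$ is smooth with connected fibers;
 \item $\sU\to X$ is \'etale, with image in $X^\circ$.
\end{itemize}
It remains to show that each fiber $\sU_s$ is contained in a leaf.
That leaf is then irreducible of dimension $\leq m$, so it equals $\sU_s$.

By Lemma~\ref{lem:bounded}, some component $W$ of the smooth scheme $\Hom(C_d,F)$ consists of $\Sigma$-chains and dominates $F\times F$ under $(e_0,e_\infty)$.
As $F$ is convex, $H^1(C_d,h^*T_F)=0$ for $h\in W$.
Hence $\Hom_S(C_d\times S,\sU)$ is smooth over $S$ along $W$ \cite[II.1.7]{Kol96}.
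Its irreducible component $W'$ containing $W$ thus has dimension $\dim W+\dim S$.
At a general point of $W$, the fiber of
\[
(e_0,e_\infty)\colon W'\to\sU\times_S\sU
\]
agrees locally with that of $W\to F\times F$, and so has dimension $\dim W-2m$.
The image therefore has dimension at least $\dim S+2m$, and is dense in the irreducible variety $\sU\times_S\sU$.

Numerical classes are constant in connected families, so the members of $W'$ are $\Sigma$-chains in $X$.
Thus a dense set of points of $\sU\times_S\sU$ are pairs of $\Sigma$-equivalent points.
By Lemma~\ref{lem:bounded}, all of them are.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
By Proposition~\ref{prop:deformation}, the $\Sigma$-leaves are the points of a smooth open subscheme $M_\Sigma\subset\Hilb(X)$, whose universal family $\sU$ is \'etale over $X$.
Each point of $X$ lies on exactly one leaf, so $\sU\to X$ is bijective, and hence an isomorphism.
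Let $\varphi_\Sigma$ be the composite $X\simeq\sU\to M_\Sigma$.
It is flat, projective and surjective, with smooth connected fibers, so it is a smooth contraction.
As the image of $X$ in the Hilbert scheme, $M_\Sigma$ is irreducible and projective.
The remaining assertions are in Lemma~\ref{lem:leaf}.
\end{proof}

\section{Rational chain connectedness and ampleness of $-K_X$}\label{sect:Fano}
An element of $\Gamma(X)$ is \emph{indecomposable} if it is not a sum of two elements of $\Gamma(X)$.
Any set of indecomposable elements is hereditary.

\begin{proof}[Proof of Theorem~\ref{thm:Fano}]
By Proposition~\ref{prop:chains}, $\Gamma(X)$ spans $N_1(X)$.
By induction on the degree, every element of $\Gamma(X)$ is a sum of indecomposable ones.
So $N_1(X)$ has a basis $\alpha_1,\dots,\alpha_\rho$ of indecomposable elements.

Apply Theorem~\ref{thm:quotient} to $\Sigma_i\coloneqq\{\alpha_j\mid j\neq i\}$.
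Since $\Sigma_i$ does not span $N_1(X)$, the quotient $M_{\Sigma_i}$ is not a point.
Let $L_i$ be the pullback to $X$ of an ample divisor on $M_{\Sigma_i}$.
It is nef and not numerically trivial, and $L_i\cdot\alpha_j=0$ for $j\neq i$.
Hence $L_i\cdot\alpha_i>0$.
Intersecting with the $L_i$, we see that every class in $\cNE(X)$ has nonnegative coordinates in our basis:
\[
\cNE(X)=\bR_{\geq0}\,\alpha_1+\dots+\bR_{\geq0}\,\alpha_\rho .
\]

Being indecomposable, $\alpha_i$ is the class of a rational curve $f$ that is birational onto its image.
The nef bundle $f^*T_X$ then contains $T_{\bP^1}=\cO(2)$ as a subsheaf, so $-K_X\cdot\alpha_i\geq2$.
By Kleiman's criterion, $-K_X$ is ample.
\end{proof}

\section{The decomposition}\label{sect:decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
The variety $X$ is convex.
Let $\varphi\colon X\to M$ be the smooth contraction given by Theorem~\ref{thm:quotient} for $\Sigma=\Gamma(X)$.
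Its fibers are RCC and it contracts every rational curve, so it is the MRCC fibration.

A fiber $F$ is convex and SRC by Theorem~\ref{thm:quotient}, and Fano by Theorem~\ref{thm:Fano}.
Its normal bundle is trivial, so $T_F$ is nef by Lemma~\ref{lem:nef}.

By Theorem~\ref{thm:dJS}, a rational curve in $M$ would lift to a rational curve in $X$ not contracted by $\varphi$.
So $M$ contains no rational curve, and $K_M$ is nef by Theorem~\ref{thm:Mori}.
On the other hand $\varphi^*T_M$ is a quotient of $T_X$, so $T_M$ and $-K_M$ are nef.
Thus $K_M\equiv0$, and $T_M$ is numerically flat by Lemma~\ref{lem:nef}.
\end{proof}

\begin{corollary}[Extremal contractions]\label{cor:face}
Let $X$ be convex and let $\tau\subset\cNE(X)$ be a $K_X$-negative extremal face.
Then the contraction of $\tau$ exists and is smooth, and its fibers are SRC Fano varieties.
If $T_X$ is nef, then so are the tangent bundles of the base and of the fibers.
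\end{corollary}

\begin{proof}
The set $\Sigma\coloneqq\Gamma(X)\cap\tau$ is hereditary, and it spans $\tau$ by the cone theorem \cite{Mor82}.
Hence $\varphi_\Sigma$ contracts every curve with class in $\tau$.
Conversely, by Theorem~\ref{thm:quotient}, the class of a contracted curve lies in the linear span of $\tau$.
It then lies in $\tau$, because $\tau$ is a face.
So $\varphi_\Sigma$ is the contraction of $\tau$.
The other assertions follow as in the preceding proof.
\end{proof}

\end{document}
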